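\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Ch}{\mathrm{Ch}}

\title{Elmendorf's theorem without cellularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillou, May, and Rubin compare objects acted on by a Hopf group with presheaves on its orbit category, assuming that fixed points commute with the tensors, coproducts, pushouts, and directed colimits that build cell complexes. We remove the three colimit hypotheses for combinatorial model categories that resemble toposes or consist of chain complexes. When the monomorphisms are the cofibrations of a model structure with the same weak equivalences, a weak form of the tensor hypothesis is necessary and sufficient. In a cartesian model structure on a topos no hypothesis on the group is needed: Elmendorf's theorem holds for all group objects if and only if the subobject classifier is weakly contractible.
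\end{abstract}

\maketitle
\tableofcontents

Elmendorf's theorem \cite{El} recovers the homotopy theory of $G$-spaces from their diagrams of fixed points. Its enriched form is the subject of \cite{GMR}. There $G$ is a Hopf group in a cosmos $\sV$, $\sM$ is a $\sV$-model category, and $\sF$ is a set of subgroups containing $e$. Passage to fixed points is the right adjoint in
\[ \bT\colon \mathbf{Fun}(\sO_\sF^{op},\sM)\rightleftarrows G\sM\colon \bU. \]
Granting that both sides have their expected model structures, \cite[Theorem 3.14]{GMR} says that this is a Quillen equivalence if fixed points preserve the tensors, coproducts, pushouts, and directed colimits occurring in cell complexes. In particular, that hypothesis makes the maps
\[ \tau_A\colon (G/H)^K\odot A\longrightarrow (G/H\odot A)^K, \qquad H,K\in\sF, \]
isomorphisms for cofibrant $A$. Our purpose is to show that in two large classes of examples only these maps matter.

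Hypotheses on colimits are standard in the subject. Dwyer and Kan \cite{DK} build a homotopy pushout condition into their axioms for orbits. Stephan \cite{St}, extending notes of Guillou, imposes cellularity conditions, which he verifies for discrete groups acting on presheaves and for topological groups acting on diagrams of spaces. Other extensions treat simplicial monoids \cite{Le}, simplicial objects in locally connected categories \cite{GHSS}, and $\infty$-categories \cite{Ro}. We claim no novelty for actions on simplicial sets. For general group objects, however, the pushout hypothesis is false, even up to weak equivalence, and \S\ref{pre} gives a small example.

In \S\ref{int} we define \emph{geometric} and \emph{linear} model categories by conditions that do not mention $G$. The first class includes toposes whose cofibrations are monic and whose objects are cofibrant. The second consists of complexes in Grothendieck abelian categories. We prove the comparison theorems for both classes in \S\ref{comp}. If the $\tau_A$ are isomorphisms, then $\bU$ is an equivalence of homotopy theories, whether or not the model structures exist (Theorem \ref{main}). Thus the three colimit hypotheses can be deleted from \cite[Theorem 3.14]{GMR}. Suppose further that the monomorphisms are the cofibrations of a $\sV$-model structure with the same weak equivalences. Then $(\bT,\bU)$ is a Quillen equivalence \emph{if and only if} the $\tau_A$ are weak equivalences (Theorem \ref{iff}). If the model structure on $G\sM$ is missing, one change of the cofibrations of $\sM$, independent of $G$, supplies it (Theorem \ref{flat}).

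We specialize to toposes in \S\ref{topos}. There the $\tau_A$ are always isomorphisms, and Theorem \ref{omega} determines exactly which cartesian model structures satisfy Elmendorf's theorem for all groups. It covers arbitrary sheaves of groups acting on simplicial sheaves, motivic spaces, or smooth sets. In \S\ref{dg} we treat DG Hopf algebras acting on complexes of sheaves. In \S\ref{app} we show that the tensor hypothesis alone does not suffice for arbitrary $\sM$, and we say what remains open.

We borrow the form of the conclusion from Elmendorf, the use of large filtered colimits from Smith and Dugger \cite{Du}, and the use of the subobject classifier as an interval from Cisinski \cite{Ci}.

\section{Preamble: a cell that creates fixed points}\label{pre}

Let $\sV=\sM$ be the category of maps $X_0\to X_1$ of simplicial sets, with termwise weak equivalences and cofibrations. This is a proper combinatorial cartesian model category in which all objects are cofibrant. Take $G=(1\to C_2)$ and $\sF=\{e,G\}$. A $G$-object is a map $X_0\to X_1$ together with an involution of $X_1$, and
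\[ X^G=(X_0\times_{X_1}X_1^{C_2}\longrightarrow X_1^{C_2}). \]
Give $S=(\varnothing\to 1)$ the trivial action, and attach the free cell $G\times S\to G$ to $S$ along the projection. The pushout is the terminal object $1$. Since $G$ and $G\times S$ have no fixed points, the pushout of the fixed points is $S$. The map $S\to 1$ is not a weak equivalence. Using the terminology and results below, we draw the following conclusion.

\begin{prop}\label{example}
In this example the level model structure exists and the $\sF$-model structure does not. Nevertheless $\bU$ is an equivalence of homotopy theories.
\end{prop}

\begin{proof}
The level structure exists because all objects are cofibrant, and the last statement is a case of Corollary \ref{cis}. Performing the same attachment in presheaves gives a cofibrant $P$ whose unit $P\to\bU\bT P$ is $S\to1$ at $G/G$. By Lemma \ref{formal}, the $\sF$-model structure cannot exist.
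\end{proof}

The trouble is that the attaching map is not monic. If we insert a collar between the cell and the object to which it is attached, the result becomes a union of two subobjects, and fixed points do preserve such unions. We shall make no attempt to compute the fixed points of the collar.

\section{Intervals, unions, and fixed points}\label{int}

\subsection{Standing assumptions}
Throughout, $\sV$ is a bicomplete closed symmetric monoidal model category with cofibrant unit $I$. We let $\sM$ be a $\sV$-model category with tensors $\odot$ and cotensors $[-,-]$. We assume that $\sM$ is combinatorial, that is, locally presentable and cofibrantly generated.

We follow \cite[\S\S2--3]{GMR} for equivariant notions. A Hopf group $G$ is a group in the category of cocommutative comonoids in $\sV$. For a subgroup $K$ and $X\in G\sM$, the object $X^K$ is the equalizer of the maps $X\rightrightarrows[K,X]$ given by the action and the counit. The functor $(-)^K$ is a $\sV$-functor with left adjoint $G/K\odot-$. Colimits in $G\sM$ are computed in $\sM$.

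Fix a set $\sF$ of subgroups containing $e$. Let $\sO_\sF$ be the full $\sV$-subcategory of $G\sV$ on the $G/H$ with $H\in\sF$, and call the objects of $\sP=\mathbf{Fun}(\sO_\sF^{op},\sM)$ presheaves. Then $(\bU X)(G/K)=X^K$ and $\bT P=P(G/e)$, and $\bU$ is full and faithful. Write $F_H$ for the represented functor $G/K\mapsto(G/H)^K$. We have $\bT(F_H\odot A)=G/H\odot A$, and the components of the unit $\eta$ at $F_H\odot A$ are the maps $\tau_A$. A condition on $\tau_A$ is always imposed for all $H,K\in\sF$. The categories $\sP$ and $G\sM$ are locally presentable, being monadic over powers of $\sM$ for cocontinuous monads.

The \emph{level model structure} on $\sP$, if it exists, has levelwise weak equivalences and fibrations. It exists when all $(G/H)^K$ are cofibrant, since $F_H\odot-$ then takes acyclic cofibrations to levelwise acyclic cofibrations. A $G$-map $f$ is an $\sF$-equivalence or $\sF$-fibration if $\bU f$ is a level equivalence or fibration. These classes define the \emph{$\sF$-model structure}, if it exists. The next lemma is standard \cite[1.3.13, 1.3.16]{Ho}, since $\bU$ creates weak equivalences.

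\begin{lem}\label{formal}
If both model structures exist, the following are equivalent: $(\bT,\bU)$ is a Quillen equivalence; $\bU$ induces an equivalence of homotopy categories; $\eta_P$ is a level equivalence for all cofibrant $P$.
\end{lem}

\begin{defn}
An \emph{Elmendorf functor} is a functor $\Psi\colon\sP\to G\sM$ with a natural level equivalence $\bU\Psi P\to P$.
\end{defn}

Such a $\Psi$ preserves weak equivalences, by two out of three. Since $\bU$ is full and faithful, $\bU\Psi\bU X\to\bU X$ comes from a natural $\sF$-equivalence $\Psi\bU X\to X$. Thus $\bU$ and $\Psi$ induce inverse equivalences of homotopy categories, and also of simplicial localizations.

\subsection{Geometric and linear model categories}
An \emph{interval} is a factorization of the fold map of $I$ as a cofibration $(e_0,e_1)\colon I\amalg I\to J$ followed by a weak equivalence $\varepsilon\colon J\to I$. Groups act trivially on $J$.

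For a map $f\colon Z\to X$ in $\sM$, $G\sM$, or $\sP$, let $Mf$ be the pushout of $f$ and $e_1\colon Z\to J\odot Z$. It has a map $\iota\colon Z\to Mf$ induced by $e_0$ and a retraction $r\colon Mf\to X$, with $r\iota=f$. Given also $g\colon Z\to Y$, let
\[ M(f,g)=Mf\cup_Z Mg \]
be the pushout of the two maps $\iota$.

The \emph{$J$-cofibrations} of $\sM$ are the smallest class that contains $\varnothing\to Z$ and $Z\amalg Z\to J\odot Z$ for all $Z$ and is closed under pushouts and transfinite composition. They include coprojections, the map $X\to Mf$, and the composite $\iota\colon Z\to Z\amalg X\to Mf$. Hence they include the maps from $X$, $Z$, $Mf$, and $Mg$ to $M(f,g)$.

\begin{defn}\label{adm}
We call $\sM$ \emph{geometric} if
\begin{enumerate}
\item[(a)] for some interval $J$, every $J$-cofibration is a monomorphism, and
\item[(b)] connected colimits in $\sM$ are stable under pullback along regular monomorphisms.
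\end{enumerate}
We call $\sM$ \emph{linear} if $\sV=\Ch(R)$ has the projective model structure, for a commutative ring $R$, and the $\sV$-category $\sM$ is $\Ch(\sA)$ for an $R$-linear Grothendieck abelian category $\sA$. We call $\sM$ \emph{admissible} if it is geometric or linear.
\end{defn}

In the geometric case we fix $J$ as in (a). In the linear case we take $J$ to be the cellular chains of $[0,1]$. The $J$-cofibrations are then degreewise split, so (a) again holds.

Condition (a) holds for every $J$ if all objects are cofibrant and all cofibrations are monic. Condition (b) holds in locally cartesian closed categories, and it passes to pointed objects and to $\sV$-functor categories.

\subsection{Fixed points of unions and cylinders}

\begin{lem}\label{union}
If $\sM$ is admissible, then $\bU$ preserves
\begin{enumerate}
\item[(i)] coproducts,
\item[(ii)] the colimit $X$ of any chain $(X_\alpha)$ for which the maps $X_\alpha\to X$ are monic, and
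\item[(iii)] the pushout $Mf\cup_ZMg$, for any $G$-maps $f$ and $g$ with source $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The monomorphism $\varnothing^K\to\varnothing$ has a section, so $\varnothing^K=\varnothing$. If a $G$-map $X'\to X$ is monic in $\sM$, then so is $[K,X']\to[K,X]$. Therefore
\[ (X')^K=X'\times_XX^K. \tag{$*$}\]

Let $\sM$ be geometric, and regard a nonempty coproduct as a wide pushout under $\varnothing$. In each of the three cases we have a connected diagram whose maps to its colimit $X$ are monic. Pull back along the regular monomorphism $X^K\to X$ and apply (b) and $(*)$.

Let $\sM$ be linear. A subobject of a directed union is the union of its intersections with the terms, so $(*)$ shows that $(-)^K$ preserves directed unions. This gives (ii), and with additivity it gives (i). Fixed points can be computed after forgetting differentials. The two maps $\iota$ then become inclusions of equivariant direct summands, so additivity gives (iii).
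\end{proof}

\begin{lem}\label{conn}
Suppose that $\varepsilon\colon J\to I$ is an acyclic fibration. There is a map $\mu\colon J\otimes J\to J$ that restricts to the identity on $e_0\otimes J$ and to $e_1\varepsilon$ on $e_1\otimes J$ and on $J\otimes e_1$. For every $G$-map $f\colon Z\to X$, the retraction $r\colon Mf\to X$ is an $\sF$-equivalence.
\end{lem}

\begin{proof}
The map from the union of the three faces to $J\otimes J$ is the pushout product of the cofibrations $(e_0,e_1)$ and $e_1$. Lifting against $\varepsilon$ gives $\mu$. The maps $\mu\odot Z$ and $\varepsilon\odot X$ glue to an equivariant homotopy $J\odot Mf\to Mf$ from the identity to the composite $Mf\to X\to Mf$. The $\sV$-functor $(-)^K$ preserves $J$-homotopies. Maps that are $J$-homotopic agree in $\Ho(\sM)$, as one sees by cofibrantly replacing their source. So $r^K$ is invertible in $\Ho(\sM)$.
\end{proof}

\subsection{A test for weak equivalences}\label{testsec}
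By \cite[Proposition 2.3]{Du} and the uniformization theorem \cite[2.19]{AR}, we can choose a regular cardinal $\lambda$ with the following properties.
\begin{itemize}
\item $\sM$ is locally $\lambda$-presentable, and $\lambda$-filtered colimits of weak equivalences are weak equivalences.
\item There is a cofibrant replacement functor $Q$, with $QX\to X$ an acyclic fibration, that preserves $\lambda$-filtered colimits.
\item $Q$ and $J\odot-$ preserve $\lambda$-presentable objects.
\end{itemize}
Let $\sC$ be a small skeleton of the full subcategory of $\lambda$-presentable cofibrant objects. Every $QX$ is a $\lambda$-filtered colimit of objects of $\sC$.

For $i\colon A\to B$ in $\sC$, put $D_i=M(\id_A,i)$. It is $\lambda$-presentable. Let $j_i\colon A\to D_i$ be the inclusion of the target of $\id_A$. Let $\rho_i\colon D_i\to B$ be $ir$ on $M\id_A$ and $r$ on $Mi$. Since $A$ and $B$ are cofibrant, $i=\rho_ij_i$ is a factorization as a cofibration followed by a weak equivalence. The pushout of $j_i$ along $f\colon A\to X$ is $X\to M(f,i)$.

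\begin{lem}\label{test}
Let $q\colon X\to Y$ be a map in $\sM$. Suppose that for all $i\colon A\to B$ in $\sC$ and all $u\colon A\to X$ and $v\colon B\to Y$ with $qu=vi$, there is $w\colon D_i\to X$ such that $wj_i=u$ and $qw=v\rho_i$. Then $q$ is a weak equivalence.
\end{lem}

\begin{proof}
Put $Y'=QY$ and $X'=Q(X\times_YY')$. The map $q'\colon X'\to Y'$ is weakly equivalent to $q$, and it satisfies the same hypothesis. Indeed, given a square $(u,v)\colon i\to q'$, choose $w$ for the composite square $i\to q$. Then $(w,v\rho_i)$ maps $D_i$ to $X\times_YY'$. It lifts to $X'$, extending $u$, because $j_i$ is a cofibration.

The arrow $q'$ is the colimit of the $\lambda$-filtered category of $\lambda$-presentable arrows over it. Let $c\colon C_0\to C_1$ be one of these. Factor $C_0\to X'$ through some $A\in\sC$, and then factor $A\cup_{C_0}C_1\to Y'$ through some $B\in\sC$. This factors $c\to q'$ through an arrow $i$ of $\sC$. By the hypothesis, $i\to q'$ factors through $\rho_i$. Thus the weak equivalences form a cofinal $\lambda$-filtered full subcategory, and their colimit $q'$ is a weak equivalence.
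\end{proof}

\section{The comparison theorems}\label{comp}

\subsection{The construction of Elmendorf functors}

\begin{thm}\label{main}
Let $\sM$ be admissible and let $G$ be any Hopf group. If $\tau_A$ is an isomorphism for all cofibrant $A$, then there is an Elmendorf functor. Consequently $(\bT,\bU)$ is a Quillen equivalence whenever the level and $\sF$-model structures exist.
\end{thm}

\begin{proof}
Fix $P\in\sP$. We construct a chain of $G$-objects $X_\alpha$ for $\alpha\le\lambda$, whose maps are underlying $J$-cofibrations, together with compatible maps $q_\alpha\colon\bU X_\alpha\to P$. Start with $X_0=\varnothing$, so that $\bU X_0$ is initial. At limit ordinals take colimits; Lemma \ref{union}(ii) provides $q_\alpha$.

Given $q_\alpha$, consider the set of quadruples $(H,i,u,v)$ in which $H\in\sF$, $i\colon A\to B$ is in $\sC$, and $u\colon A\to X_\alpha^H$ and $v\colon B\to P(G/H)$ satisfy $q_\alpha u=vi$. Taking coproducts over this set, put
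\[ Z=\coprod G/H\odot A, \qquad Y=\coprod G/H\odot B. \]
The $u$ give a $G$-map $f\colon Z\to X_\alpha$, and the $i$ give a $G$-map $g\colon Z\to Y$. Define $X_{\alpha+1}=M(f,g)$.

The hypothesis on $\tau$ and Lemma \ref{union}(i) identify
\[ \bU Z=\coprod F_H\odot A, \qquad \bU Y=\coprod F_H\odot B. \]
Hence the $v$ define a map $\bar v\colon\bU Y\to P$ with $\bar v\circ\bU g=q_\alpha\circ\bU f$. The composites
\[ \bU Mf\xrightarrow{\bU r}\bU X_\alpha\xrightarrow{q_\alpha}P
\qquad\text{and}\qquad
\bU Mg\xrightarrow{\bU r}\bU Y\xrightarrow{\bar v}P \]
therefore agree on $\bU Z$. By Lemma \ref{union}(iii) they glue to a map $q_{\alpha+1}$, and it extends $q_\alpha$.

Put $\Psi P=X_\lambda$. Inductively, a map $P\to P'$ carries quadruples to quadruples and induces maps of the $X_\alpha$ compatible with the $q_\alpha$. So $\Psi$ is a functor and $q_\lambda$ is natural.

We apply Lemma \ref{test} to $q_\lambda\colon X_\lambda^H\to P(G/H)$. Let $(u,v)$ be a square from $i\colon A\to B$ to this map. Since $A$ is $\lambda$-presentable and $X_\lambda^H$ is the colimit of the $X_\alpha^H$, the map $u$ factors through some $X_\alpha^H$ with $\alpha<\lambda$. This gives a quadruple at stage $\alpha$. Its summands of $Z$ and $Y$ determine a $G$-map $G/H\odot D_i\to M(f,g)$ that is compatible with the retractions. The adjoint $w\colon D_i\to X_{\alpha+1}^H$ satisfies $wj_i=u$. The map $q_{\alpha+1}w$ is $q_\alpha ur=vir$ on $M\id_A$ and is $vr$ on $Mi$, so it equals $v\rho_i$. Thus $q_\lambda$ is a level equivalence. The last statement follows from Lemma \ref{formal}.
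\end{proof}

The proof never asks that a pushout of fixed point objects be a homotopy pushout. For that reason it needs neither properness nor cofibrancy of the orbits.

\subsection{Model structures and the exact criterion}
An \emph{injective companion} of $\sM$ is a $\sV$-model structure on $\sM$ with the same weak equivalences whose cofibrations are the monomorphisms. It may be the given structure.

\begin{thm}\label{flat}
Let $\sM$ be admissible and have an injective companion. There is a combinatorial model structure $\sM^\flat$ on the underlying category of $\sM$, with the same weak equivalences and with cofibrations among those of $\sM$, that has the following property.

Let $G$ and $\sF$ be such that the level model structure exists for $\sM$ and $\tau_A$ is a weak equivalence for all cofibrant $A$. Then the level and $\sF$-model structures both exist for $\sM^\flat$, and $(\bT,\bU)$ is a Quillen equivalence between them.
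\end{thm}

\begin{proof}
In the companion, all objects are cofibrant, so Definition \ref{adm}(a) holds for every interval. We may therefore take $\varepsilon$ to be an acyclic fibration, as it already is in the linear case.

\emph{Step 1: the structure $\sM^\flat$.} We use Smith's theorem \cite[1.7, 1.15]{Be}. Let $W$ be an accessible, accessibly embedded class of arrows in a locally presentable category, closed under retracts and two out of three. A set of maps generates the cofibrations of a model structure with weak equivalences $W$ if two conditions hold: maps with the right lifting property against the set lie in $W$, and the cofibrations in $W$ are closed under pushout and transfinite composition.

The weak equivalences of $\sM$ form such a class \cite[A.2.6.6]{Lu}. Take the set of all $j_i$ from \S\ref{testsec}. The first condition follows from Lemma \ref{test}. The second holds because the $j_i$ are cofibrations of $\sM$. This defines $\sM^\flat$.

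If $j$ is an acyclic cofibration of $\sM^\flat$, then $F_H\odot j$ is an acyclic cofibration in the level structure for $\sM$. By Kan's transfer theorem \cite[11.3.2]{Hi}, the level structure for $\sM^\flat$ exists. We call its cofibrations $\flat$-cofibrations. They are generated by the $F_H\odot j_i$.

\emph{Step 2: if $P\to P'$ is a $\flat$-cofibration and $\eta_P$ is a level equivalence, then so is $\eta_{P'}$.} First attach one cell along $f\colon F_H\odot A\to P$. Then
\[ P'=Mf\cup_{F_H\odot A}(F_H\odot Mi). \]
The functor $\bT$ preserves colimits and tensors, so Lemma \ref{union}(iii) gives
\[ \bU\bT P'=\bU M(\bT f)\cup_{\bU(G/H\odot A)}\bU(G/H\odot Mi). \]
The unit is a level equivalence on $F_H\odot A$ and on $F_H\odot Mi$, since $A$ and $Mi$ are cofibrant. It is one on $Mf$ because $\eta_P$ is one and the retractions $Mf\to P$ and $\bU M(\bT f)\to\bU\bT P$ are level equivalences. For the first retraction we use that all objects are cofibrant in the companion, and for the second we use Lemma \ref{conn}. Both pushouts are along levelwise monomorphisms. The gluing lemma in the companion shows that $\eta_{P'}$ is a level equivalence.

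For a transfinite sequence $(P_\alpha)$ of cell attachments, Lemma \ref{union}(ii) shows that $(P_\alpha)$ and $(\bU\bT P_\alpha)$ are both continuous chains of levelwise monomorphisms. Their colimits are homotopy colimits in the companion, so the conclusion passes to limit ordinals. It also passes to retracts.

\emph{Step 3: the $\sF$-model structure.} By the transfer theorem, it suffices to show that relative cell complexes built from the $G/H\odot j$ are $\sF$-equivalences, where $j\colon A\to B$ runs over generating acyclic cofibrations of $\sM^\flat$.

Let $X\to X'$ be one such attachment. The adjoint of the attaching map is a map $F_H\odot A\to\bU X$. Pushing out $F_H\odot j$ along it gives an acyclic $\flat$-cofibration $\bU X\to P'$ with $\bT P'=X'$. Since $\eta_{\bU X}$ is an isomorphism, Step 2 shows that $P'\to\bU X'$ is a level equivalence. So $X\to X'$ is an $\sF$-equivalence.

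The map $X\to X'$ is also a retract of a $J$-cofibration, since the $G/H\odot j_i$ are $J$-cofibrations. Hence it is a cofibration in the companion. By Lemma \ref{union}(ii), $(-)^K$ takes a transfinite composite of such attachments to a transfinite composite of acyclic cofibrations in the companion. This proves that the $\sF$-model structure exists.

Finally, Step 2 with $P=\varnothing$ shows that $\eta$ is a level equivalence on $\flat$-cofibrant presheaves. Lemma \ref{formal}, which does not use the enrichment of the model structure, completes the proof.
\end{proof}

Returning to the original cofibrations, we obtain the sharp form of \cite[Theorem 3.14]{GMR} for these categories.

\begin{thm}\label{iff}
Let $\sM$ be admissible and have an injective companion, and suppose that the level and $\sF$-model structures exist. Then $(\bT,\bU)$ is a Quillen equivalence if and only if $\tau_A$ is a weak equivalence for all cofibrant $A$.
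\end{thm}

\begin{proof}
The presheaves $F_H\odot A$ are cofibrant, so the condition is necessary by Lemma \ref{formal}. If it holds, Theorem \ref{flat} shows that $\bU$ induces an equivalence of homotopy categories. That statement depends only on the weak equivalences, so Lemma \ref{formal} applies to the original structures.
\end{proof}

\section{Group objects in toposes}\label{topos}

Let $\sM=\sV$ be a Grothendieck topos with a combinatorial cartesian model structure in which $1$ is cofibrant. Hopf groups are now group objects. Fixed points preserve products, so every $\tau_A$ is an isomorphism. Write $2=1\amalg1$, and let $\bot,\top\colon1\to\Omega$ be the points false and true of the subobject classifier.

\begin{thm}\label{omega}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\Omega\to1$ is a weak equivalence.
\item[(ii)] $\bot=\top$ in $\Ho(\sV)$.
\item[(iii)] There is an Elmendorf functor for every group $G$ in $\sV$ and every $\sF$.
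\item[(iv)] There is an Elmendorf functor for $G=C_2$ and $\sF=\{e,G\}$.
\end{enumerate}
They imply that $(\bT,\bU)$ is a Quillen equivalence whenever the two model structures exist. Conversely, they hold if the two structures exist and $(\bT,\bU)$ is a Quillen equivalence for every subgroup object $G$ of $C_2$, with $\sF=\{e,G\}$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iii). Factor the monomorphism $(\bot,\top)\colon2\to\Omega$ as a cofibration $2\to J$ followed by an acyclic fibration. Then $J$ is an interval and $2\to J$ is monic. In a Grothendieck topos, colimits are stable under pullback and the maps $\varnothing\to Z$ are monic. Monomorphisms are closed under products, pushouts, and transfinite composition. So $\sV$ is geometric, and Theorem \ref{main} gives (iii) and the statement about Quillen equivalences. Clearly (iii) implies (iv).

(iv)$\Rightarrow$(ii). Since $G^G=\varnothing$, there is a presheaf $P$ with $P(G/G)=2$ and $P(G/e)=1$. For $X=\Psi P$ we have weak equivalences $a\colon X^G\to2$ and $X\to1$. Let $\chi\colon X\to\Omega$ classify the subobject $a^{-1}(\text{second summand})\subset X^G\subset X$. Its restriction to $X^G$ is $(\bot,\top)\circ a$. Hence $(\bot,\top)\colon 2\to\Omega$ factors through $1$ in $\Ho(\sV)$.

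(ii)$\Rightarrow$(i). Lift $\bot$ and $\top$ to $Q\Omega$. The lifts agree in $\Ho(\sV)$. Since $Q\Omega\times-$ is left Quillen, the two resulting maps $Q\Omega\to Q\Omega\times Q\Omega$ also agree there. Compose them with the map to $\Omega\times\Omega$ and with conjunction. We find that the weak equivalence $Q\Omega\to\Omega$ agrees with the constant map at $\bot$. Thus $\bot$ is inverse to $\Omega\to1$ in $\Ho(\sV)$.

It remains to prove the converse statement. Choose an interval $J$ for which $J\to1$ is an acyclic fibration, and let $S\subset1$ be the equalizer of $e_0$ and $e_1$. Over $S$, the map $\mu$ of Lemma \ref{conn} gives $t=\mu(e_0,t)=\mu(e_1,t)=e_1$. Therefore $e_1\colon S\to S\times J$ is an isomorphism.

Take $G=1\amalg S\subset C_2$. Translation has a fixed point exactly where $G$ is trivial, so $G^G$ is the pseudocomplement $\neg S$. Let $P$ be the pushout of
\[ F_G\times2\longleftarrow F_e\times2\longrightarrow F_e\times J. \]
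It is cofibrant, and
\[ P(G/G)=2\cup_{\neg S\times2}(\neg S\times J),\qquad \bT P=2\cup_{G\times2}(G\times J). \]
Let $\gamma\colon J\to\bT P$ be given by the identity element of $G$. Over $S$ it factors through the fixed subobject $2$, because $S\times J\cong S$. Both summands of $G$ therefore fix $\gamma$, so $\gamma$ is a path in $(\bT P)^G$. Its ends are the images under $\eta_P$ of the two points $2\to P(G/G)$. By Lemma \ref{formal}, these two points agree in $\Ho(\sV)$.

Define $P(G/G)\to\Omega$ to be $(\bot,\top)$ on $2$ and to classify $\neg S\times e_1$ on $\neg S\times J$. These prescriptions are compatible, since $e_0$ and $e_1$ are disjoint over $\neg S$. The map sends our two points to $\bot$ and $\top$, which proves (ii).
\end{proof}

If cofibrations are monic, the map classifying $e_1\colon1\to J$ is a homotopy from $\bot$ to $\top$. The same argument applies whenever some interval has disjoint ends. Thus the theorem covers all sheaves of groups acting on smooth sets, with Pavlov's model structure \cite{Pa}. When all monomorphisms are cofibrations we can say more.

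\begin{cor}\label{cis}
Suppose that the cofibrations of $\sV$ are exactly the monomorphisms. For every group $G$ in $\sV$ and every $\sF$, there is an Elmendorf functor. Moreover, the level and $\sF$-model structures exist for $\sV^\flat$, and $(\bT,\bU)$ is a Quillen equivalence between them.
\end{cor}

\begin{proof}
Here $\sV$ is geometric and is its own injective companion, and all $(G/H)^K$ are cofibrant. Apply Theorems \ref{main} and \ref{flat}.
\end{proof}

Examples include simplicial sheaves on any site with Joyal's model structure, motivic spaces \cite{MV}, and $\Theta_n$-spaces \cite{Re}. Proposition \ref{example} shows that the passage to $\sV^\flat$ cannot be omitted.

\section{DG Hopf algebras acting on complexes}\label{dg}

Let $\sA$ be an $R$-linear Grothendieck abelian category, such as the sheaves of modules on a ringed site over $R$. The monomorphisms and quasi-isomorphisms are the cofibrations and weak equivalences of a combinatorial model structure on $\Ch(\sA)$ \cite[3.13]{Be}. Checking on generating maps of $\Ch(R)$ shows that it is a $\Ch(R)$-model structure. So Theorem \ref{iff} applies to every combinatorial $\Ch(R)$-model structure on $\Ch(\sA)$ whose weak equivalences are the quasi-isomorphisms. Over a field, the remaining hypothesis is automatic.

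\begin{thm}
Let $R$ be a field, $\sM=\Ch(\sA)$ any linear model category, $G$ a cocommutative DG Hopf algebra over $R$, and $\sF$ any set of sub Hopf algebras containing $R$. Then there is an Elmendorf functor.
\end{thm}

\begin{proof}
We show that $\tau_A$ is an isomorphism for all $A$, ignoring differentials. Put $W=G/H$. The subobject $(W\odot A)^K$ is the intersection of the kernels of the maps $(b-\epsilon(b))\odot A$, where $b\in K$ is homogeneous and $\epsilon$ is the counit. It contains $W^K\odot A$.

Let $W_0\subset W$ be a finite dimensional graded subspace. Finitely many of the operators $b-\epsilon(b)$ already have common kernel $W_0\cap W^K$ on $W_0$. Since $-\odot A$ is exact, $(W\odot A)^K\cap(W_0\odot A)$ lies in $W^K\odot A$. Taking the directed union over $W_0$ gives $(W\odot A)^K=W^K\odot A$. Now apply Theorem \ref{main}.
\end{proof}

\section{Appendix: the limits of the results}\label{app}

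\subsection{Counterexamples}
One would like Theorem \ref{main} to hold for every $\sM$. It does not, and neither condition in Definition \ref{adm} can be dropped. For (a), take $\mathbf{Set}$ with the isomorphisms as weak equivalences and apply Theorem \ref{omega}. For (b), we have the following example.

\begin{exmp}
Let $\sV$ be simplicial sets. Let $\sM$ be Quillen's model category of simplicial algebras with one ternary operation $\omega$, subject to $\omega(x,y,z)=\omega(y,x,z)$. Take $G=C_2$ and $\sF=\{e,G\}$. The level structure exists. The $\sF$-model structure exists by the path object argument, since $\mathrm{Ex}^\infty$ preserves finite limits.

For $J=\Delta^1$, the $J$-cofibrations are degreewise coprojections $X\to X\amalg Y$. These are injective: adjoin an absorbing element to $X$ and send all of $Y$ to it. So (a) holds.

In the free algebra on a $G$-set, the third argument of a fixed term is again fixed. By induction, the free algebra on a free $G$-set has no fixed elements. A cofibrant $A$ is a retract of a degreewise free algebra, so $(G\odot A)^G=\varnothing$. It follows that all $\tau_A$ are isomorphisms.

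Now let $A$ be constant and free on one generator, and put $P=(F_e\odot A)\amalg(F_G\odot A)$. Then $\bT P$ is free on an orbit $\{x,y\}$ and a fixed point $z$, while $P(G/G)$ is free on $z$. The fixed element $\omega(x,y,z)$ is not in the image of $\eta_P$. Since the objects are constant, $\eta_P$ is not a level equivalence. So $(\bT,\bU)$ is not a Quillen equivalence.
\end{exmp}

\subsection{Simplicial groups}
Our results apply to arbitrary simplicial groups, whereas \cite[Counterexample 5.3]{GMR} asserts that their fixed points can fail to preserve cell attachments. That assertion is mistaken.

\begin{prop}
For any simplicial group $K$, the functor $(-)^K$ preserves pushouts of simplicial $K$-sets along monomorphisms.
\end{prop}

\begin{proof}
An $n$-simplex $b$ is $K$-fixed when $K_q$ fixes $\phi^*b$ for every $\phi\colon[q]\to[n]$. Let $A\subset B$, and let $b\in B_n\setminus A_n$ be $K$-fixed in $X\cup_AB$. It suffices to show that $b$ is $K$-fixed in $B$. If $\sigma\colon[m]\to[n]$ is surjective, then $\sigma^*b\notin A$, so $K_m$ fixes $\sigma^*b$ in $B$. Every $\phi$ factors as an injection $\delta\colon[q]\to[m]$ followed by a surjection $\sigma$. Since $\delta^*\colon K_m\to K_q$ is onto, $K_q$ fixes $\phi^*b=\delta^*\sigma^*b$.
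\end{proof}

\subsection{What is not proved}
We do not know whether Theorem \ref{iff} holds without an injective companion. In its absence, our sufficient condition asks that the $\tau_A$ be isomorphisms, while the necessary condition asks only that they be weak equivalences. We also do not claim that $\sM^\flat$ is an enriched model structure. Finally, \cite[Theorem 3.14]{GMR} applies to some categories that are not admissible or not combinatorial, such as compactly generated spaces, and our theorems do not replace it there.

\begin{thebibliography}{GHSS}
\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.
\bibitem[Be]{Be} T. Beke, Sheafifiable homotopy model categories, Math. Proc. Cambridge Philos. Soc. 129 (2000), 447--475.
\bibitem[Ci]{Ci} D.-C. Cisinski, Th\'eories homotopiques dans les topos, J. Pure Appl. Algebra 174 (2002), 43--82.
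\bibitem[Du]{Du} D. Dugger, Combinatorial model categories have presentations, Adv. Math. 164 (2001), 177--201.
\bibitem[DK]{DK} W. G. Dwyer and D. M. Kan, Singular functors and realization functors, Indag. Math. 46 (1984), 147--153.
\bibitem[El]{El} A. D. Elmendorf, Systems of fixed point sets, Trans. Amer. Math. Soc. 277 (1983), 275--284.
\bibitem[GHSS]{GHSS} N. Gambino, S. Henry, C. Sattler, and K. Szumi{\l}o, The effective model structure and $\infty$-groupoid objects, arXiv:2102.06146.
\bibitem[GMR]{GMR} B. Guillou, J. P. May, and J. Rubin, Enriched model categories in equivariant contexts, arXiv:1307.4488.
\bibitem[Hi]{Hi} P. S. Hirschhorn, \emph{Model categories and their localizations}, Amer. Math. Soc., 2003.
\bibitem[Ho]{Ho} M. Hovey, \emph{Model categories}, Amer. Math. Soc., 1999.
\bibitem[Le]{Le} T. Lenz, $G$-global homotopy theory and algebraic $K$-theory, arXiv:2012.12676.
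\bibitem[Lu]{Lu} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.
\bibitem[MV]{MV} F. Morel and V. Voevodsky, $\mathbb{A}^1$-homotopy theory of schemes, Publ. Math. IH\'ES 90 (1999), 45--143.
\bibitem[Pa]{Pa} D. Pavlov, Projective model structures on diffeological spaces and smooth sets and the smooth Oka principle, arXiv:2210.12845.
\bibitem[Re]{Re} C. Rezk, A cartesian presentation of weak $n$-categories, arXiv:0901.3602.
\bibitem[Ro]{Ro} P. Rowley, Elmendorf's theorem for $\infty$-categories, arXiv:2610.33183.
\bibitem[St]{St} M. Stephan, On equivariant homotopy theory for model categories, arXiv:1308.0856.
\end{thebibliography}

\end{document}
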